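\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\PEC}{\textsc{Parameterized Equal Clustering}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Lossy Kernel for Same-Size Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandyapadhyay, Fomin, Golovach, Purohit, and Simonov showed that $k$-median
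clustering with clusters of equal size, parameterized by the cost $B$, has a
$2$-approximate kernel of polynomial size. We give a short proof of their theorem.
A single application of K\H{o}nig's edge-coloring theorem replaces both their
min-cost flow argument and their analysis of the medians of large clusters. The
proof covers every fixed integer $p\geq 0$ in the $\ell_p$-norm and gives somewhat
better bounds on the dimension and the coordinates of the kernel.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Lossy kernelization}, due to Lokshtanov et al.~\cite{LPRS}, measures how far
an optimization problem can be shrunk in polynomial time when a controlled loss in
quality is allowed. The reduced instance must be small in terms of a parameter, and
a $c$-approximate solution to it must yield an $\alpha c$-approximate solution to
the input. Bandyapadhyay et al.~\cite{BFGPS} brought this framework to clustering
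with a kernel for $k$-median with clusters of equal size. Their algorithm is easy
to describe, but its analysis takes eight lemmata. This suggests a question.

\begin{center}
\fbox{Is there one simple reason why this kernel works?}
\end{center}

We show that there is: at the price of a factor of two, the cluster centers can be
moved onto a suitably chosen set of input points. After that, only exchanging and
counting remain.

To define the problem, fix an integer $p\geq 0$. For $\bfx\in\mathbb{R}^d$, let
$\|\bfx\|=(\sum_{h}|\bfx[h]|^p)^{1/p}$ if $p\geq 1$, and let $\|\bfx\|$ be the
number of nonzero entries of $\bfx$ if $p=0$. For a multiset $T$ of points and a
\emph{center} $\bfc\in\mathbb{R}^d$, put
\[
\cost(T,\bfc)=\sum_{\bfx\in T}\|\bfx-\bfc\|
\qquad\text{and}\qquad
\cost(T)=\min_{\bfc\in\mathbb{R}^d}\cost(T,\bfc).
\]
Costs are truncated at a budget $B$: we write $[z]_B=z$ if $z\leq B$, and
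$[z]_B=B+1$ otherwise.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\PEC

\smallskip
\begin{tabular}{@{}lp{0.85\linewidth}@{}}
\emph{Input:} & A multiset $\bfX$ of $n$ points of $\mathbb{Z}^d$, a positive
divisor $k$ of $n$, and an integer $B\geq 0$.\\
\emph{Task:} & Partition $\bfX$ into clusters $X_1,\ldots,X_k$ of size $s=n/k$ so
that the \emph{value} $\big[\sum_{i=1}^k\cost(X_i)\big]_B$ is as small as possible.
\end{tabular}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
Let $p\geq 0$ be a fixed integer and let $q=\max\{p,1\}$. Then \PEC{} has a
$2$-approximate kernel for the parameter $B$. Its output is either a fixed one-point
instance, or an instance with budget $B$ that has at most $2B^2$ points, dimension
at most $2B^{q+1}+1$, and integer coordinates of absolute value at most $4B^2$.
\end{theorem}

The main theorem of~\cite[Theorem~1]{BFGPS} asserts a $2$-approximate kernel with
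$\Oh(B^2)$ points, dimension $\Oh(B^{p+2})$, and coordinates of absolute value
$\Oh(B^3)$. Since $q+1\leq p+2$, it is contained in Theorem~\ref{thm:main}.

\medskip\noindent
\textbf{Related work.}
The only earlier proof that we know is the one in~\cite{BFGPS}; we follow the
numbering of its arXiv version. The three operations of our algorithm all come from
there: turning $s$ identical points into a cluster, assigning points to known
centers by a matching, and compressing the coordinates within groups of nearby
points. The compression goes back to Fomin, Golovach, and Panolan~\cite{FGPan}, and
our Lemma~\ref{lem:compress} is a streamlined form of~\cite[Lemma~7]{BFGPS}. The
swap at the end of our Lemma~\ref{lem:centers} is the lossless case
of~\cite[Lemma~5]{BFGPS}; for Hamming distances it was used by Fomin, Golovach, and
Purohit~\cite{FGPur}.

It is folklore that restricting centers to input points loses at most a factor of
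two. Taking the best of several given color classes as the centers is also a
familiar device, seen in the hub heuristics of Bandelt, Crama, and
Spieksma~\cite{BCS} and in the fair clustering algorithm of B\"ohm et
al.~\cite{BFLMS}. Our input has no colors. We create them with K\H{o}nig's
theorem~\cite{Konig}, so that they fit both an optimal clustering and the groups of
identical points.

\medskip\noindent
\textbf{Our approach.}
Call $s$ identical points a \emph{block}. The algorithm sets blocks aside as long as
it can, and the main task is to bound the resulting loss. In~\cite{BFGPS}, the
blocks are gathered by exchanges that each increase the cost, and the total increase
is bounded through an auxiliary clustering problem and a min-cost flow (Lemmata~5
and~8 there). Large clusters are handled separately, by locating their optimal real
medians and proving that removing blocks is then exact (Lemmata~2--4 and~6 there).

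We pay the whole loss at the start. K\H{o}nig's theorem splits the input into $s$
sets, each with one point in every optimal cluster and one point in every block, and
we take the cheapest of these sets as the centers. Now every block carries a center
and can be gathered for free. Moreover, the centers are \emph{integer} points, so a
solution of cost below $B$ has fewer than $B$ points away from their centers. This
one count bounds the number of clusters, bounds the number of distinct points, and
reveals the centers when the clusters are large.

\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology and states the two classical results
on which we rely. Section~\ref{sec:kernel} contains the whole proof, and
Section~\ref{sec:concl} comments on the factor two.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Lossy kernel.}
The \emph{ratio} of a solution is its value divided by the optimum value; as
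in~\cite{BFGPS}, it is taken to be $1$ if the optimum is $0$. An
\emph{$\alpha$-approximate kernel} consists of two polynomial-time algorithms. The
\emph{reduction} maps an instance $I$ to an instance $I'$ whose size is bounded by a
function of the parameter. The \emph{lifting} receives $I$, $I'$, and a solution to
$I'$ of some ratio $c$, and returns a solution to $I$ of ratio at most $\alpha c$.
As usual, the parameter counts in unary towards the size of an instance.

Since $c\geq 1$, an algorithm that finds a solution to $I$ of ratio at most $\alpha$
has nothing more to do: it outputs a fixed one-point instance, and the lifting
returns that solution. We then say that it \emph{stops with} this solution.

\paragraph{Vectors and clusters.}
Identical points of a multiset count as different elements with the same
\emph{position}. A \emph{clustering} is always a partition into sets of size $s$, and
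its cost is the sum of the costs of these sets. We write $\opt$ for the least cost of
a clustering of $\bfX$, so the optimum value is $[\opt]_B$. A \emph{block} is a set
of $s$ points with the same position.

The following facts hold for every $p\geq0$. The triangle inequality is valid, and so
$\cost(T)\geq\|\bfx-\bfy\|$ for all $\bfx,\bfy\in T$. Different positions in
$\mathbb{Z}^d$ are at distance at least $1$, and they are at distance more than $B$
if they differ in more than $B^q$ coordinates. Finally, $\cost(T)$ is unchanged if we
translate $T$, or add or delete a coordinate that is constant on $T$.

\paragraph{Matchings.}
A minimum-weight perfect matching in a bipartite graph with integer weights can be
found in polynomial time~\cite{Kuhn}. K\H{o}nig's theorem~\cite{Konig} says that the
edges of an $s$-regular bipartite multigraph can be partitioned into $s$ perfect
matchings. We use it in the following standard form, obtained by viewing the parts as
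vertices and each element as an edge between the two parts that contain it.

\begin{proposition}[\cite{Konig}]\label{prop:konig}
Let $\{X_1,\ldots,X_k\}$ and $\{S_1,\ldots,S_k\}$ be partitions of the same set into
parts of size $s$. Then this set can be partitioned into $s$ \emph{transversals},
that is, sets that meet every $X_i$ and every $S_j$ in exactly one element.
\end{proposition}

\section{Lossy Kernel}\label{sec:kernel}

Remove disjoint blocks $S_1,\ldots,S_t$ from $\bfX$ until no block is left. Throughout
this section, $\bfY$ is the multiset of the remaining points and $\ell=k-t$. Thus
$|\bfY|=\ell s$, and every position holds fewer than $s$ points of $\bfY$.

\subsection{Technical lemmata}

The first lemma is the heart of the proof. It is used only in the analysis, so its
clustering need not be computed.

\begin{lemma}\label{lem:centers}
Suppose that $\bfY\neq\emptyset$. Then $\opt\geq 1$, and there are a clustering
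$\{Y_1,\ldots,Y_\ell\}$ of $\bfY$ and centers
$\bfr_1,\ldots,\bfr_\ell\in\mathbb{Z}^d$ such that
$D=\sum_{i=1}^{\ell}\cost(Y_i,\bfr_i)$ satisfies $D\leq 2\,\opt-1$. If
$s\geq 4\,\opt$, then also $D\leq\opt$.
\end{lemma}

\begin{proof}
Take an optimal clustering $\{X_1,\ldots,X_k\}$ of $\bfX$ with optimal centers
$\bfc_1,\ldots,\bfc_k$. Give each $\bfx\in X_i$ the weight
$w(\bfx)=\|\bfx-\bfc_i\|$, so that the total weight is $w(\bfX)=\opt$. Split $\bfY$
arbitrarily into sets $S_{t+1},\ldots,S_k$ of size $s$, apply
Proposition~\ref{prop:konig}, and let $R$ be the lightest of the $s$ transversals.

If every $X_i$ were a block, then every position would hold a multiple of $s$ points
and $\bfY$ would be empty. So some $X_i$ contains two points at different positions.
They weigh at least $1$ together and lie in two different transversals. Each of the
other $s-2$ transversals weighs at least $w(R)$. Hence
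\begin{equation}\label{eq:light}
\opt\geq 1+(s-2)\,w(R)\geq 1.
\end{equation}

\emph{Moving the centers to $R$.}
Renumber the clusters so that $R=\{\bfr_1,\ldots,\bfr_k\}$ with
$\bfr_i\in X_i\cap S_i$. Let $m_i\geq 1$ be the number of points of $X_i$ at the
position of $\bfr_i$. When the center of $X_i$ moves from $\bfc_i$ to $\bfr_i$, each
of these points saves $w(\bfr_i)$, and each of the other $s-m_i$ points pays at most
$w(\bfr_i)$ more. Therefore
\begin{equation}\label{eq:move}
D_0:=\sum_{i=1}^k\cost(X_i,\bfr_i)\leq\opt+\sum_{i=1}^k(s-2m_i)\,w(\bfr_i).
\end{equation}
As $m_i\geq1$, inequalities \eqref{eq:move} and \eqref{eq:light} give
$D_0\leq\opt+(s-2)\,w(R)\leq 2\,\opt-1$. A point away from its new center pays at
least $1$, so $s-m_i\leq D_0<2\,\opt$. If $s\geq4\,\opt$, it follows that $m_i>s/2$
for all $i$, and \eqref{eq:move} gives $D_0\leq\opt$.

\emph{Gathering the blocks.}
Keep the centers fixed. Suppose that $X_j\neq S_j$ for some $j\leq t$. The two sets
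have the same size, so there are $\bfx\in S_j\setminus X_j$, say $\bfx\in X_i$, and
$\bfy\in X_j\setminus S_j$. Swap $\bfx$ and $\bfy$. Since $\bfx$ has the position of
$\bfr_j$, the total distance to the centers changes by
\[
\|\bfy-\bfr_i\|-\|\bfy-\bfr_j\|-\|\bfr_j-\bfr_i\|\leq 0.
\]
Each swap increases $\sum_{h\leq t}|X_h\cap S_h|$, so eventually $X_j=S_j$ for all
$j\leq t$. The other $\ell$ clusters then partition $\bfY$, and with their centers
they satisfy $D\leq D_0$.
\end{proof}

The second lemma compresses a multiset that has few positions.

\begin{lemma}\label{lem:compress}
Suppose that $B\geq1$ and that $\bfY$ occupies at most $2B$ positions. In polynomial
time one can compute a map $\varphi\colon\bfY\to\mathbb{Z}^{d'}$, with
$d'\leq 2B^{q+1}+1$ and all coordinates of absolute value at most $4B^2$, such that
every clustering of $\bfY$ has the same value as its image under $\varphi$.
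\end{lemma}

\begin{proof}
If $p=0$, costs depend only on which entries of a coordinate are equal, so we first
rename the entries of each coordinate injectively into $\{1,\ldots,2B\}$. Now, for
every $p$, two positions at distance at most $B$ differ in at most $B^q$ coordinates,
and by at most $2B$ in each.

Join two positions by an edge if their distance is at most $B$. Number the connected
components $1,2,\ldots$, and in the $j$-th one choose a spanning tree with a root
$\bfz_j$. For a point $\bfx$ in the $j$-th component, let
\[
\varphi(\bfx)=(\bfx-\bfz_j,\ \underbrace{j,\ldots,j}_{B^q+1}).
\]
A cluster inside one component is translated and padded with constant coordinates,
so it keeps its cost. A cluster that meets two components has two points at distance
more than $B$, both before and after applying $\varphi$, so the value is $B+1$ on
both sides. Thus $\varphi$ preserves values.

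The trees have at most $2B-1$ edges in total, and $\bfx-\bfz_j$ is a sum of
differences along tree edges. Hence its entries have absolute value at most $4B^2$,
and they vanish outside the at most $(2B-1)B^q$ coordinates in which the ends of some
tree edge differ. Deleting the coordinates that vanish on all of $\varphi(\bfY)$
leaves dimension at most $(2B-1)B^q+B^q+1=2B^{q+1}+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $\bfY=\emptyset$, we stop with the blocks, which form a clustering of cost $0$.
Otherwise $\opt\geq1$ by Lemma~\ref{lem:centers}. No value exceeds $B+1$, so if
$2\,\opt\geq B+1$, then \emph{every} clustering has ratio at most $2$. It is
therefore enough to prove the approximation guarantee under the assumption
\begin{equation}\label{eq:small}
2\,\opt<B+1. \tag{$*$}
\end{equation}
The algorithm cannot test \eqref{eq:small}. It tests the consequences of
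\eqref{eq:small} that it needs, and stops with an arbitrary clustering if a test
fails. Its running time and output size will depend only on these tests.

By \eqref{eq:small}, we have $B\geq2$, the optimum value is $\opt$, and the
clustering of Lemma~\ref{lem:centers} has $D\leq2\,\opt-1<B$. Call a point of $Y_i$
an \emph{outlier} if its position differs from $\bfr_i$. Each outlier contributes at
least $1$ to $D$, so
\[
\text{there are fewer than $B$ outliers.}
\]
Every $Y_i$ contains an outlier, because $\bfY$ contains no block. Hence $\ell<B$.
Every point of $\bfY$ is an outlier or lies at a center, so $\bfY$ occupies fewer
than $2B$ positions. The algorithm tests these last two bounds.

\medskip\noindent
\textbf{Case 1: $s\leq 2B+1$.}
The reduction outputs $(\varphi(\bfY),\ell,B)$, with $\varphi$ from
Lemma~\ref{lem:compress}. This instance has $\ell s\leq(B-1)(2B+1)\leq2B^2$ points,
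and its dimension and coordinates are as claimed. Its optimum value $\opt'$ is
positive, since $\bfY$ contains no block, and $\opt'\leq[D]_B=D\leq2\,\opt$.

Given a clustering of $\varphi(\bfY)$ of value $v$, the lifting takes the
corresponding clustering of $\bfY$ and adds the blocks $S_1,\ldots,S_t$. Blocks cost
nothing, so the result has value $v$ too. Its ratio is
$v/\opt\leq 2\,v/\opt'$, as required.

\medskip\noindent
\textbf{Case 2: $s\geq 2B+2$.}
Here $s\geq4\,\opt$ by \eqref{eq:small}, so $D\leq\opt$. Each $Y_i$ has more than
$s-B>B$ points at $\bfr_i$, while a position that is not a center holds only
outliers, and thus fewer than $B$ points. The centers are pairwise different, since
otherwise more than $2(s-B)>s$ points of $\bfY$ would share a position. Consequently,
$\bfr_1,\ldots,\bfr_\ell$ are exactly the positions holding more than $B$ points of
$\bfY$. The algorithm lists these positions and tests that there are $\ell$ of them.

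It then computes a minimum-weight perfect matching between $\bfY$ and $s$ copies of
each center, where the pair $(\bfx,\bfr_i)$ has the integer weight
$\lceil 2n\|\bfx-\bfr_i\|\rceil$. (For $p\geq2$, this weight is found by binary
search, comparing $p$-th powers.) The matching defines a clustering of $\bfY$. The
rounding affects each of at most $n$ distances by less than $1/(2n)$, so this
clustering costs at most $D+\frac12\leq\opt+\frac12$. By \eqref{eq:small},
$\opt+\frac12<\frac B2+1\leq B$, so the cost is not truncated. Adding the blocks
gives a clustering of $\bfX$ of value at most $\opt+\frac12\leq2\,\opt$, and we stop
with it.

\medskip
All steps take polynomial time and use only integer arithmetic, which completes the
proof. \qed

\section{Conclusion}\label{sec:concl}

We derived the lossy kernel of~\cite{BFGPS} from a single choice of integer centers.
The factor two in Lemma~\ref{lem:centers} cannot be lowered. Indeed, let
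$p\in\{0,1\}$ and $s\geq2$, and let $\bfX\subseteq\mathbb{Z}^s$ consist of $s$ copies
of the origin and $s-1$ copies of each of the $s$ unit vectors. Completing each group
of unit vectors with one copy of the origin shows that $\opt\leq s$. Once the block
at the origin is removed, each of the $s-1$ remaining clusters contains two different
unit vectors, and the cost is at least $2s-2$. Whether a polynomial kernel with a
factor below two exists is asked in~\cite{BFGPS}, and we leave this question open.
The example shows that such a kernel cannot simply set all blocks aside.

\end{document}
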